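\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\cd}{\cdot}
\newcommand{\va}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\mf}{\mathfrak}
\newcommand{\smi}{S^{-1}}
\newcommand{\nat}{\;\natural\;}

\begin{document}
\title{L-R-smash products and diagonal crossed products via coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Panaite and Van Oystaeyen that, over a quasi-Hopf algebra, the L-R-smash product is isomorphic to the generalized diagonal crossed product. The isomorphism is multiplicative because two ways of rebracketing a word of seven letters agree.
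\end{abstract}

\section*{Introduction}
L-R-smash products first arose, over cocommutative bialgebras, in work on deformation quantization \cite{bbm}, \cite{bggs}. Panaite and Van Oystaeyen \cite{pv} extended the construction to a bimodule algebra $\cA$ and a bicomodule algebra $\bA$ over any quasi-bialgebra $H$. When $H$ is a Hopf algebra with bijective antipode, their product $\cA\nat\bA$ and the generalized diagonal crossed product $\cA\bowtie\bA$ of \cite{hn}, \cite{bpv} are given by
\begin{align*}
(\varphi\nat u)(\psi\nat u')&=(\varphi\cd u'_{<1>})(u_{[-1]}\cd\psi)\nat u_{[0]}u'_{<0>},\\
(\varphi\bowtie u)(\psi\bowtie u')&=\varphi\,(u_{<0>_{[-1]}}\cd\psi\cd\smi(u_{<1>}))\bowtie u_{<0>_{[0]}}u',
\end{align*}
and $\varphi\bowtie u\mapsto\varphi\cd u_{<1>}\nat u_{<0>}$ is an isomorphism. The main result of \cite{pv}, Theorem 2.6, provides such an isomorphism $\nu$ over every quasi-Hopf algebra. For finite dimensional $H$ it identifies the quantum double, as an algebra, with $H^*\nat H$.

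The proof in \cite{pv} is a computation in Sweedler notation. It imports three identities from \cite{bpv}, the first of which involves twelve reassociators and the Drinfeld twist, and four more from \cite[Lemma 9.1]{hn}. Algebra maps out of $\cA\bowtie\bA$ can also be obtained from the universal property found by Albuquerque and Panaite \cite{ap}, at the cost of proving that property and checking its hypotheses. Ciungu and Panaite \cite{cp} explain the isomorphism by means of twisting maps, but their argument needs $\cA$ to be associative and does not cover the quasi-Hopf case.

The proof given here needs none of these results. The antipode enters $\nu$ only through the contraction $g\ot h\mapsto\smi(\alpha h)g$, and we postpone this contraction to the very end. Each side of the equation $\nu(st)=\nu(s)\nu(t)$ then comes from a product of reassociators in a sevenfold tensor product. Both products lead from the bracketing
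\[
(1((2(3(45)))6))7\qquad\text{to the bracketing}\qquad(12)(3((4(56))7)),
\]
so they are equal by coherence.

The coherence lemma and its proof are due to Mac Lane \cite{ml}; we include the short argument. The idea of reading identities for quasi-Hopf coactions as commutative diagrams is in Hausser and Nill \cite[Section 9]{hn}, and Schauenburg \cite{sch} gave a categorical approach to their constructions. Our proof of bijectivity is a rearrangement of the one in \cite{pv} together with \cite[Lemma 9.1]{hn}. What we add is the reduction of multiplicativity to a single instance of coherence. Apart from the usual counit normalizations, the only result we quote is the pair of basic properties (\ref{twist}) of the Drinfeld twist.

\section{Preliminaries}
Everything is linear over a field $k$, and summation signs are omitted, so a tensor is written $T=T^1\ot\cdots\ot T^m$. Let $H$ and $\bA$ be unital associative algebras with algebra maps $\va:H\to k$, $\Delta:H\to H\ot H$, $\lambda:\bA\to H\ot\bA$ and $\rho:\bA\to\bA\ot H$, written
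\[
\Delta(h)=h_1\ot h_2,\qquad\lambda(u)=u_{[-1]}\ot u_{[0]},\qquad\rho(u)=u_{<0>}\ot u_{<1>}.
\]
Suppose we are also given four invertible elements, the \emph{reassociators}
\[
\Phi\in H\ot H\ot H,\quad\Phi_\lambda\in H\ot H\ot\bA,\quad\Phi_{\lambda,\rho}\in H\ot\bA\ot H,\quad\Phi_\rho\in\bA\ot H\ot H.
\]
Their components are denoted by $X^i$, $X^i_\lambda$, $\Theta^i$, $X^i_\rho$, and those of their inverses by $x^i$, $x^i_\lambda$, $\theta^i$, $x^i_\rho$.

We use a form of the customary leg notation. Take a tensor product whose factors, the \emph{legs} $1,\dots,n$, are copies of $H$, except that one of them may be $\bA$. A \emph{block} is a fully bracketed nonempty word in distinct legs, such as $(23)4$. Let $z\in\bA$ if the block $B$ contains the $\bA$-leg, and $z\in H$ otherwise. We define $z[B]$ recursively: $z[i]$ has $z$ in leg $i$ and $1$ elsewhere, and $z[PQ]=z'[P]\,z''[Q]$, where $z'\ot z''$ is whichever of $\Delta(z)$, $\lambda(z)$, $\rho(z)$ fits. For disjoint blocks we put
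\[
T[P_1,\dots,P_m]=T^1[P_1]\cdots T^m[P_m].
\]
This is an algebra map in $T$, so an identity stays true when disjoint blocks are substituted for its legs. In $\Phi[P,Q,R]$ the letter $\Phi$ stands for whichever of the four reassociators fits. For example, in $H\ot H\ot\bA\ot H$,
\[
\Phi[1,23,4]=\Theta^1\ot\Theta^2_{[-1]}\ot\Theta^2_{[0]}\ot\Theta^3,\qquad u[(23)4]=1\ot(\lambda\ot id)(\rho(u)).
\]
Consider the conditions
\begin{gather}
\Phi[1,2,3]\,z[(12)3]=z[1(23)]\,\Phi[1,2,3]\quad\text{for all }z,\label{coass}\\
\Phi[2,3,4]\,\Phi[1,23,4]\,\Phi[1,2,3]=\Phi[1,2,34]\,\Phi[12,3,4],\label{pent}\\
\text{$\va$, applied to any one $H$-leg, sends $z[12]$ to $z$ and $\Phi[1,2,3]$ to $1\ot1$.}\label{counit}
\end{gather}
With all legs equal to $H$, they say that $H$ is a \emph{quasi-bialgebra} \cite{d}. If they also hold for every position of an $\bA$-leg, then $\bA$ is an \emph{$H$-bicomodule algebra} \cite{hn}. These are the usual axioms, together with their standard consequences for the counit.

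A quasi-bialgebra is a \emph{quasi-Hopf algebra} if it has an algebra anti-automorphism $S$ and elements $\alpha,\beta$ with
\begin{gather}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{anti}\\
X^1\beta S(X^2)\alpha X^3=1,\qquad S(x^1)\alpha x^2\beta S(x^3)=1.\label{zigzag}
\end{gather}
One has $\va\circ S=\va$, and as usual we normalize $\va(\alpha)=\va(\beta)=1$. Put
\[
E=\Phi[1,2,3]\,\Phi^{-1}[12,3,4]\in H^{\ot4},\qquad\gamma=S(E^2)\alpha E^3\ot S(E^1)\alpha E^4.
\]
The \emph{Drinfeld twist} $f=(S\ot S)(\Delta^{cop}(x^1))\,\gamma\,\Delta(x^2\beta S(x^3))$ satisfies, by \cite[\S1]{d},
\begin{equation}\label{twist}
f\Delta(S(h))=(S\ot S)(\Delta^{cop}(h))f\quad(h\in H),\qquad f\Delta(\alpha)=\gamma.
\end{equation}

An \emph{$H$-bimodule algebra} is an $H$-bimodule $\cA$ with a unital multiplication such that
\begin{equation}\label{bimod}
h\cd(\varphi\psi)\cd g=(h_1\cd\varphi\cd g_1)(h_2\cd\psi\cd g_2),\qquad h\cd1\cd g=\va(h)\va(g)1,
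\end{equation}
and $(\varphi\psi)\xi=(X^1\cd\varphi\cd x^1)((X^2\cd\psi\cd x^2)(X^3\cd\xi\cd x^3))$.

We need (\ref{twist}) in the following form. Let $\sigma$ be the anti-automorphism $g\ot h\mapsto\smi(h)\ot\smi(g)$ of $H\ot H$. The first relation gives $\sigma(f)\Delta(\smi(h))=\sigma(f\Delta(h))$. With the second we get $\sigma(f)\Delta(\smi(\alpha h))=\sigma(\gamma\Delta(h))$. Acting on $\varphi\ot\psi$ from the right and multiplying, we obtain
\begin{equation}\label{split}
\bigl((\varphi\cd\smi(f^2))(\psi\cd\smi(f^1))\bigr)\cd\smi(\alpha h)
=(\varphi\cd\smi(\alpha E^4h_2)E^1)(\psi\cd\smi(\alpha E^3h_1)E^2).
\end{equation}

\section{Coherence for bicomodule algebras}
A \emph{move} replaces a sub-block $(PQ)R$ of a block by $P(QR)$. Its \emph{value} is $\Phi[P,Q,R]$, and the reverse move has value $\Phi^{-1}[P,Q,R]$. A \emph{path} is a sequence of moves and reverse moves. Its value is the product of their values, with the first step on the right.

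\begin{lemma}[Mac Lane]\label{coh}
Let $V$ be the value of a path from $B$ to $B'$. Then:\\
(i) $V\,z[B]=z[B']\,V$ for all $z$;\\
(ii) $V$ depends only on $B$ and $B'$.
\end{lemma}
\begin{proof}
(i) It suffices to treat one move, replacing the sub-block $D$ by $D'$. We have $z[B]=\sum y[D]\,Y$ and $z[B']=\sum y[D']\,Y$ with the same $y$ and $Y$, where $Y$ is $1$ in the legs of $D$. Now apply (\ref{coass}).

(ii) Let $\ell(B)$ be the sum of the lengths of $P$ over all sub-blocks $PQ$ of $B$. Every move lowers $\ell$, and only the right-nested bracketing admits no move. We claim that all sequences of moves from $B$ to that bracketing have the same value $v(B)$. By induction on $\ell$, it is enough to continue any two different moves out of $B$ to sequences of moves with a common end and a common value.

If the two moves act on disjoint sub-blocks, perform them in either order. Do the same if one acts on $(PQ)R$ and the other inside $P$, $Q$ or $R$; the values agree by (i). In the remaining case they act on $((PQ)R)U$ and on $(PQ)R$, and we continue them along the two sides of (\ref{pent}). This proves the claim. It follows that a move from $B$ to $B'$ has value $v(B')^{-1}v(B)$, and hence so does any path from $B$ to $B'$.
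\end{proof}

\begin{remark}\label{erase}
Let $i,j$ be two $H$-legs. We say that a linear map $c$ \emph{erases $ij$ on the left} if $c(h[ij]Z)=\va(h)c(Z)$ for all $h$ and $Z$. Let $Y$ be a product of factors in which $i$ and $j$ occur only as the sub-block $ij$. Then $Y$ is a sum of terms $h[ij]Y'$ with $Y'$ equal to $1$ in legs $i,j$. So $c(YZ)$ does not change if we apply $\va$ to these two legs of $Y$. By (\ref{counit}), this deletes each reassociator having $ij$ as a whole argument, and strikes $ij$ out of every larger block. Erasing on the right is defined and used in the same way.
\end{remark}

\section{L-R-smash product and diagonal crossed product over quasi-Hopf algebras}
Let $H$ be a quasi-Hopf algebra, $\cA$ an $H$-bimodule algebra and $\bA$ an $H$-bicomodule algebra. The \emph{L-R-smash product} $\cA\nat\bA$ of \cite{pv} is the space $\cA\ot\bA$ with multiplication
\begin{equation}\label{nat}
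(\varphi\nat u)(\psi\nat u')=(x^1_\lambda\cd\varphi\cd\theta^3u'_{<1>}x^2_\rho)(x^2_\lambda u_{[-1]}\theta^1\cd\psi\cd x^3_\rho)\nat x^3_\lambda u_{[0]}\theta^2u'_{<0>}x^1_\rho.
\end{equation}
The \emph{generalized diagonal crossed product} $\cA\bowtie\bA$ of \cite{bpv} is the same space with multiplication
\begin{equation}\label{diag}
(\varphi\bowtie u)(\psi\bowtie u')=(\Omega^1\cd\varphi\cd\Omega^5)(\Omega^2u_{<0>_{[-1]}}\cd\psi\cd\smi(u_{<1>})\Omega^4)\bowtie\Omega^3u_{<0>_{[0]}}u',
\end{equation}
where $\Omega=\Psi^1\ot\Psi^2\ot\Psi^3\ot\smi(f^1\Psi^4)\ot\smi(f^2\Psi^5)$ and
\begin{align*}
\Psi&=(X^1_\rho)_{[-1]_1}x^1_\lambda\theta^1\ot(X^1_\rho)_{[-1]_2}x^2_\lambda\theta^2_{[-1]}\ot(X^1_\rho)_{[0]}x^3_\lambda\theta^2_{[0]}\ot X^2_\rho\theta^3\ot X^3_\rho\\
&=\Phi[(12)3,4,5]\,\Phi^{-1}[1,2,3]\,\Phi^{-1}[1,23,4].
\end{align*}
Both have unit $1\ot1$. As in \cite{hn}, we put
\[
p=x^1_\rho\ot x^2_\rho\beta S(x^3_\rho),\qquad q=X^1_\rho\ot\smi(\alpha X^3_\rho)X^2_\rho.
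\]

The last assertion of the theorem concerns two special cases. First let $\cA=A\ot B$, where $A$ is a left and $B$ a right $H$-module algebra, with $h\cd(a\ot b)\cd g=h\cd a\ot b\cd g$. The \emph{two-sided generalized smash product} of \cite{bpv} is $A\ot\bA\ot B$, where the product of $a\ot u\ot b$ and $a'\ot u'\ot b'$ is
\[
(x^1_\lambda\cd a)(x^2_\lambda u_{[-1]}\theta^1\cd a')\ot x^3_\lambda u_{[0]}\theta^2u'_{<0>}x^1_\rho\ot(b\cd\theta^3u'_{<1>}x^2_\rho)(b'\cd x^3_\rho).
\]
Next let $\bA=\mf A\ot\mf B$, where $\rho,\Phi_\rho$ come from a right comodule algebra $\mf A$, where $\lambda,\Phi_\lambda$ come from a left comodule algebra $\mf B$, and where $\Phi_{\lambda,\rho}=1$. The \emph{generalized two-sided crossed product} of \cite{bpv} is $\mf A\ot\cA\ot\mf B$, where the product of $\mf a\ot\varphi\ot\mf b$ and $\mf a'\ot\psi\ot\mf b'$ is
\[
\mf a\mf a'_{<0>}x^1_\rho\ot(x^1_\lambda\cd\varphi\cd\mf a'_{<1>}x^2_\rho)(x^2_\lambda\mf b_{[-1]}\cd\psi\cd x^3_\rho)\ot x^3_\lambda\mf b_{[0]}\mf b'.
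\]
Each of these formulae is (\ref{nat}) with the tensor factors reordered. So the maps $\phi((a\ot b)\nat u)=a\ot u\ot b$ and $\tau(\varphi\nat(\mf a\ot\mf b))=\mf a\ot\varphi\ot\mf b$ are algebra isomorphisms. In \cite{bpv} the two-sided products are identified with diagonal crossed products, through the maps
\begin{align*}
\mu((a\ot b)\bowtie u)&=\Theta^1\cd a\ot q^1\Theta^2_{<0>}u_{<0>}\ot b\cd\smi(\Theta^3)q^2\Theta^2_{<1>}u_{<1>},\\
\mu'(\varphi\bowtie(\mf a\ot\mf b))&=q^1\mf a_{<0>}\ot\varphi\cd q^2\mf a_{<1>}\ot\mf b.
\end{align*}
We assume nothing about $\mu$ and $\mu'$ beyond these formulae.

\begin{theorem}[Panaite and Van Oystaeyen]\label{main}
For any quasi-Hopf algebra $H$, $H$-bimodule algebra $\cA$ and $H$-bicomodule algebra $\bA$, the formula
\begin{equation}\label{nu}
\nu(\varphi\bowtie u)=\Theta^1\cd\varphi\cd\smi(\Theta^3)q^2\Theta^2_{<1>}u_{<1>}\nat q^1\Theta^2_{<0>}u_{<0>}
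\end{equation}
defines an algebra isomorphism $\nu:\cA\bowtie\bA\to\cA\nat\bA$, whose inverse is
\begin{equation}\label{inv}
\nu^{-1}(\varphi\nat u)=\theta^1\cd\varphi\cd\smi(\theta^3u_{<1>}p^2)\bowtie\theta^2u_{<0>}p^1.
\end{equation}
In the two special cases above, $\phi\circ\nu=\mu$ and $\tau\circ\nu=\mu'$.
\end{theorem}

\begin{proof}
For $T\in H\ot\bA\ot H\ot H$ put $\langle\varphi,T\rangle=T^1\cd\varphi\cd\smi(\alpha T^4)T^3\nat T^2$. By the definition of $q$, formula (\ref{nu}) reads
\[
\nu(\varphi\bowtie u)=\langle\varphi,N_u\rangle,\qquad\text{where }N=\Phi[2,3,4]\,\Phi[1,23,4]\text{ and }N_u=N\,u[23].
\]
By (\ref{counit}) and (\ref{bimod}), $\nu$ preserves the unit.

\medskip\noindent\emph{Step 1: the two sides.}
Fix $\varphi,\psi\in\cA$ and $u,u'\in\bA$. For $Z\in H^{\ot2}\ot\bA\ot H^{\ot4}$ put
\[
\pi(Z)=(Z^1\cd\varphi\cd\smi(\alpha Z^7)Z^4)(Z^2\cd\psi\cd\smi(\alpha Z^6)Z^5)\nat Z^3.
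\]
By (\ref{anti}) we have $\smi(\alpha h_2)h_1=\va(h)\smi(\alpha)$, so $\pi$ erases both $56$ and $47$ on the left.

Inserting $\langle\varphi,N_u\rangle$ and $\langle\psi,N_{u'}\rangle$ in (\ref{nat}) and reading off the legs, we get
\begin{equation}\label{rhs}
\nu(\varphi\bowtie u)\,\nu(\psi\bowtie u')=\pi\bigl(\Phi^{-1}[1,2,3]\,N_u[1,23,4,7]\,\Phi^{-1}[2,3,4]\,N_{u'}[2,34,5,6]\,\Phi^{-1}[3,4,5]\bigr).
\end{equation}
For the other side put $W=\Psi\,u[(23)4]\,u'[3]$, so that (\ref{diag}) reads
\[
(\varphi\bowtie u)(\psi\bowtie u')=(W^1\cd\varphi\cd\smi(f^2W^5))(W^2\cd\psi\cd\smi(f^1W^4))\bowtie W^3.
\]
By (\ref{split}) and (\ref{bimod}), for every $T$ we have
\begin{align*}
&\bigl\langle(\varphi\cd\smi(f^2))(\psi\cd\smi(f^1)),\,T\bigr\rangle\\
&\qquad=(T^1_1\cd\varphi\cd\smi(\alpha E^4T^4_2)E^1T^3_1)(T^1_2\cd\psi\cd\smi(\alpha E^3T^4_1)E^2T^3_2)\nat T^2\\
&\qquad=\pi\bigl(E[4,5,6,7]\,T[12,3,45,67]\bigr).
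\end{align*}
Take $T=N_{W^3}$, and replace $\varphi,\psi$ by $W^1\cd\varphi\cd\smi(W^5)$ and $W^2\cd\psi\cd\smi(W^4)$. This replacement multiplies the argument of $\pi$ on the right by $W^1[1]W^2[2]W^4[6]W^5[7]$. Hence
\begin{equation}\label{lhs}
\nu\bigl((\varphi\bowtie u)(\psi\bowtie u')\bigr)=\pi\bigl(V\;u[(2(3(45)))6]\;u'[3(45)]\bigr),
\end{equation}
where $V=E[4,5,6,7]\,N[12,3,45,67]\,\Psi[1,2,3(45),6,7]$.

\medskip\noindent\emph{Step 2: two paths.}
By their definitions, $\Psi$, $N$ and $E$ are the values of paths
\[
(1((23)4))5\to((12)3)(45),\qquad(1(23))4\to1(2(34)),\qquad(12)(34)\to(1(23))4.
\]
Writing $K=4(56)$, we see that $V$ is the value of a path
\[
(1((2(3(45)))6))7\to((12)(3(45)))(67)\to(12)(3((45)(67)))\to(12)(3(K7)).
\]
Here is a second path with the same ends, suggested by (\ref{rhs}). The value of each step is shown beside it.
\[
\begin{array}{rl@{\qquad}l}
&(1((2(3(45)))6))7&\\
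\to&(1((2((34)5))6))7&\Phi^{-1}[3,4,5]\\
\to&(1(2((34)(56))))7&N[2,34,5,6]\\
\to&(1(2(3K)))7&\Phi[3,4,56]\\
\to&(1((23)K))7&\Phi^{-1}[2,3,K]\\
\to&1((23)(K7))&N[1,23,K,7]\\
\to&1(2(3(K7)))&\Phi[2,3,K7]\\
\to&(12)(3(K7))&\Phi^{-1}[1,2,3(K7)]
\end{array}
\]
By Lemma \ref{coh}(ii) its value is also $V$. Its first four steps form a path from $(2(3(45)))6$ to $(23)K$, and its first step leads from $3(45)$ to $(34)5$. By Lemma \ref{coh}(i) we may move $u$ past those four steps and $u'$ past the first. So the argument of $\pi$ in (\ref{lhs}) equals
\begin{multline*}
\Phi^{-1}[1,2,3(K7)]\;\Phi[2,3,K7]\;N_u[1,23,K,7]\;\Phi^{-1}[2,3,K]\;\Phi[3,4,56]\\
\times N_{u'}[2,34,5,6]\;\Phi^{-1}[3,4,5].
\end{multline*}
Now use Remark \ref{erase}. Erasing $56$ in the first five factors turns $K$ into $4$ and deletes the fifth factor. Erasing $47$ in the first two factors then turns the first into $\Phi^{-1}[1,2,3]$ and deletes the second. What remains is the argument of $\pi$ in (\ref{rhs}). Thus $\nu$ is multiplicative.

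\medskip\noindent\emph{Step 3: the inverse.}
Define endomorphisms of $\cA\ot\bA$ by
\begin{gather*}
\omega(\varphi\ot u)=\Theta^1\cd\varphi\cd\smi(\Theta^3)\ot\Theta^2u,\\
\kappa(\varphi\ot u)=\varphi\cd q^2u_{<1>}\ot q^1u_{<0>},\qquad
\kappa'(\varphi\ot u)=\varphi\cd\smi(u_{<1>}p^2)\ot u_{<0>}p^1.
\end{gather*}
Replacing $\Theta$ by $\theta$ gives the inverse of $\omega$. The maps (\ref{nu}) and (\ref{inv}) are $\kappa\omega$ and $\omega^{-1}\kappa'$, so we must show that $\kappa'$ is inverse to $\kappa$. For $Z\in\bA\ot H^{\ot3}$ put
\[
c(Z)=\varphi\cd\smi\bigl(S(Z^2)\alpha Z^3\beta S(Z^4)\bigr)\ot Z^1,\qquad
c'(Z)=\varphi\cd\smi\bigl(Z^2\beta S(Z^3)\alpha Z^4\bigr)\ot Z^1.
\]
By (\ref{anti}), $c$ erases $23$ on the left and $34$ on the right, while $c'$ erases $34$ on the left and $23$ on the right. In each computation below we use, in order, the definitions of $p$ and $q$, then (\ref{coass}) and (\ref{pent}), then Remark \ref{erase}, and finally (\ref{zigzag}):
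\begin{align*}
\kappa\kappa'(\varphi\ot u)&=c\bigl(\Phi[1,2,3]\,u[(12)3]\,\Phi^{-1}[12,3,4]\bigr)\\
&=c\bigl(u[1(23)]\,\Phi^{-1}[1,23,4]\,\Phi^{-1}[2,3,4]\,\Phi[1,2,34]\bigr)\\
&=c(u\ot\Phi^{-1})=\varphi\ot u,\\[1mm]
\kappa'\kappa(\varphi\ot u)&=c'\bigl(\Phi[12,3,4]\,u[(12)3]\,\Phi^{-1}[1,2,3]\bigr)\\
&=c'\bigl(\Phi^{-1}[1,2,34]\,\Phi[2,3,4]\,\Phi[1,23,4]\,u[1(23)]\bigr)\\
&=c'(u\ot\Phi)=\varphi\ot u.
\end{align*}

Finally, putting $\varphi=a\ot b$ in (\ref{nu}) gives $\phi\circ\nu=\mu$. For $\bA=\mf A\ot\mf B$ we have $\Phi_{\lambda,\rho}=1$, so $\nu=\kappa$. Since $\rho$ and $q$ come from $\mf A$, this gives $\tau\circ\nu=\mu'$.
\end{proof}

\begin{remarks}
1) The proof does not use the associativity of either product. So the associativity of one of them implies that of the other.

2) The theorem shows that $\mu$ and $\mu'$ are algebra isomorphisms. These two results of \cite{bpv} therefore need no separate computation.

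3) The number seven has a simple explanation. Legs $1$ and $2$ act on $\varphi$ and $\psi$ from the left, leg $3$ is $\bA$, and legs $4$ and $5$ act on $\varphi$ and $\psi$ from the right. If one thinks of the legs as modules, then $7$ and $6$ are the duals of $4$ and $5$, and $\pi$ performs the two evaluations. Formula (\ref{split}) says that $f$ identifies $67$ with the dual of $45$. Step 2 says that evaluating $45$ against $67$ is the same as evaluating first $56$ and then $47$.
\end{remarks}

\end{document}
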